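\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\jj}{\mathbf j}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Non-uniqueness for ARCH($\infty$) equations]{Non-uniqueness of stationary solutions of ARCH($\infty$) equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ARCH($\infty$) equation with positive intercept has a stationary solution exactly when its Volterra series converges. It has been an open question whether this series is then the only stationary solution. We show that it need not be. For every non-degenerate law of the shocks with finite variance, including that of the Gaussian model, there is a hyperbolically bounded kernel for which the equation has a continuum of stationary, ergodic, non-anticipative solutions. The product of the mean shock and the sum of the kernel may exceed one by as little as we please. This threshold is sharp: when the product is less than one, the Volterra series is the only stationary solution with a finite moment of some positive order, whatever the kernel. When it is greater than one, no other stationary solution is a function of the past shocks.
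\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Returns on financial assets are nearly uncorrelated, but their magnitudes remain correlated over long periods (cf., e.g., Ding and Granger \cite{DG}). The ARCH processes of Engle \cite{Engle} and the GARCH processes of Bollerslev \cite{Boll} model this by letting the conditional variance depend on past observations, with weights that vanish or decay geometrically. Slower decay is allowed in the model of Robinson \cite{Rob}, which contains the FIGARCH equations of Baillie et al.\ \cite{BBM}. We use the formulation of \cite{GKL}.

\begin{definition}
Let $\xi=\{\xi(k):k\in\Z\}$ be independent and identically distributed (i.i.d.) non-negative shocks, let $a\ge0$, and let $b=\{b(j):j\ge1\}$ be a non-negative sequence, called the kernel. The ARCH($\infty$) equation is
\begin{equation}\label{AH}\tag{AH}
X(k)=\varsigma(k)\xi(k),\qquad \varsigma(k)=a+\sum_{j=1}^\infty b(j)X(k-j),\qquad k\in\Z .
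\end{equation}
\end{definition}

Much is known about the memory of these processes. Giraitis, Kokoszka, Leipus and Surgailis \cite{GKL,GS} showed that for $a>0$ the autocovariance function is summable whenever it exists. Appleby and Daniels \cite{AD} showed that it inherits a subexponential rate of decay from the kernel. Such results concern one particular solution, the Volterra series obtained by iterating \eqref{AH}. They describe every stationary regime of the model only if there is no other solution.

Whether there can be another is a long-standing question. Kazakevi\v{c}ius and Leipus \cite{KL02,KL07} proved that the Volterra series is the smallest stationary solution, and proved uniqueness under additional hypotheses. Douc, Roueff and Soulier \cite[Section~4(i)]{DRS} note, among their open problems, that they cannot identify a general stationary solution with the smallest one. Section~\ref{sect:existing} reviews this work.

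The main result of this article, in Section~\ref{sect:non}, is that uniqueness fails. Every stationary ARCH(1) model whose coefficient exceeds $1/\E[\xi(0)]$ has arbitrarily small, hyperbolically bounded perturbations with a continuum of stationary solutions. Thus $a$, $b$ and the law of the shocks do not in general determine the law of the observed process.

Section~\ref{sect:uni} marks the limits of the phenomenon, for arbitrary kernels. Under the condition $\E[\xi(0)]\sum_jb(j)<1$ used in \cite{AD}, the Volterra series is the only stationary solution with any finite moment of positive order, and the constant $1$ is best possible. Under the reverse strict inequality, it is the only stationary solution that is a function of the past shocks. The proofs of these results are collected in Section~\ref{sect:proofs}.

The uniqueness proofs in \cite{GKL,DRS} are contraction estimates for a moment of the solution. Here we study instead the paths along which the remote past influences the present. In the counterexample these paths carry a non-vanishing influence from infinitely far back. In the first uniqueness theorem the possibility of permuting their steps prevents this.

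Two cases are not decided: the boundary $\E[\xi(0)]\sum_jb(j)=1$, and solutions with no finite moments below that boundary. For $a>0$, Remark~\ref{rem:mono} shows that both concern only irregular kernels.

\section{Preliminaries}\label{sect:prelim}

We write $\lambda_1=\E[\xi(0)]$ and $B=\sum_{j\ge1}b(j)$, and assume throughout that
\begin{equation}\label{S0}\tag{$\mathrm S_0$}
0<\operatorname{Var}[\xi(0)]<\infty .
\end{equation}
A \emph{stationary solution} is a non-negative process $X$ which satisfies \eqref{AH} with $\varsigma(k)<\infty$ a.s., such that $(X,\xi)$ is strictly stationary and each $\xi(k)$ is independent of $\{X(j),\xi(j):j<k\}$. The last requirement says that $X$ is non-anticipative. The solution is \emph{causal} if $X(k)$ is a measurable function of $\{\xi(j):j\le k\}$. A \emph{homogeneous solution} is a stationary solution for $a=0$.

It is convenient to reverse time. We put $\xi_x=\xi(-x)$ and $X_x=X(-x)$, so that $X_x=\xi_x(a+\sum_jb(j)X_{x+j})$. Kernels are extended by zero to $\Z$. We write $\delta_x$ for the unit mass at $x$, $*$ for convolution on $\Z$, and $\tau_xf=f(\cdot-x)$. The set of finitely supported $f:\Z\to[0,\infty)$ is denoted by $\cP$.

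A \emph{path} $x=x_0<\dots<x_N=y$ has weight $\prod_{i<N}\xi_{x_i}b(x_{i+1}-x_i)$. Let $Z(x,y)$ be the total weight of the paths from $x$ to $y$, with $Z(x,x)=1$ and $Z(x,y)=0$ for $y<x$. It depends only on $\xi_x,\dots,\xi_{y-1}$, and $Z(x,z)\ge Z(x,y)Z(y,z)$. Put $Z(y)=Z(0,y)$ and $(fZ)(y)=\sum_xf(x)Z(x,y)$. Considering the first or the last step of a path gives
\begin{gather}
\delta_xZ=\delta_x+\xi_x(\tau_xb)Z,\label{first}\\
(fZ)(y+1)\ge b(1)\xi_y\,(fZ)(y).\label{last}
\end{gather}

To \emph{advance} $f$ at $x$ is to replace it by $f-f(x)\delta_x+f(x)\xi_x\tau_xb$. For $f\in\cP$, let $f^{[y]}$ be the result of advancing $f$ at all sites $x<y$, from left to right. For $y\ge1$ put $\pi_y=\delta_0^{[y]}$, so that
\begin{equation}\label{pi}
\pi_y(v)=\one\{v\ge y\}\sum_{0\le x<y}Z(x)\xi_xb(v-x).
\end{equation}
Then $\pi_y(y)=Z(y)$, $\pi_y(v)\le Z(v)$, and $Z(w)=(\pi_yZ)(w)$ for $w\ge y$. Iterating \eqref{AH}, a homogeneous solution $Y$ satisfies, for $n\ge1$,
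\begin{equation}\label{cut}
Y_0=\sum_v\pi_n(v)Y_v=\sum_{x\ge0}Z(x)\xi_xI_n(x),\qquad
I_n(x):=\one\{x<n\}\sum_{v\ge n}b(v-x)Y_v .
\end{equation}

We write $\|\cdot\|_s$ for $L^s$ and $\ell^s$ norms, $s>0$. For $s\le1$ we often use that $t\mapsto t^s$ is subadditive, and that $\|f+g\|_s\ge\|f\|_s+\|g\|_s$ for $f,g\ge0$ (the reverse Minkowski inequality). If $\Delta_i$ are martingale differences for a filtration $(\mathcal G_i)$, then by \cite{Burk}
\begin{align}
\E\Big|\sum\Delta_i\Big|^s&\le C_s\,\E\Big(\sum\Delta_i^2\Big)^{s/2}, && s>1,\label{B1}\\
\E\Big|\sum\Delta_i\Big|^s&\le C_s\,\E\Big(\sum\E[\Delta_i^2\,|\,\mathcal G_{i-1}]\Big)^{s/2}, && 0<s\le2,\label{B2}
\end{align}
with $C_s$ locally bounded in $s$. The letter $C$ denotes a finite constant which may change from line to line.

\section{Discussion of Existing Results on Uniqueness}\label{sect:existing}

The Volterra series of \eqref{AH} is the causal process
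\[
X^*_x=a\sum_{y\ge x}Z(x,y)\xi_y ,
\]
with $X^*=0$ if $a=0$. Iterating \eqref{AH} shows that every stationary solution satisfies $X\ge X^*$. Hence, as shown in \cite{KL02}, a stationary solution exists if and only if $X^*$ is finite. By linearity, the stationary solutions are then exactly the processes
\begin{equation}\label{decomp}
X=X^*+Y,\qquad\text{$Y$ a homogeneous solution.}
\end{equation}

Under the condition
\begin{equation}\label{S1}\tag{$\mathrm S_1$}
\lambda_1B<1,
\end{equation}
$X^*$ is the only stationary solution with finite mean \cite{GKL}. More generally, if $\E[\xi_0^s]\sum_jb(j)^s<1$ for some $s\in(0,1]$, then $X^*$ is the only causal stationary solution with a finite moment of the same order $s$ \cite[Theorem~1]{DRS}. For GARCH(1,1) equations no moment restriction is needed \cite{Nelson}. The theorems of \cite{KL02,KL07} replace such restrictions by further hypotheses on the equation. The next remark is of that type, and we claim no novelty for it.

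\begin{remark}\label{rem:mono}
Suppose that $a>0$, that $X^*$ is finite, and that $b(j')\le Cb(j)$ for $j'\ge j\ge j_0$, as holds for FIGARCH kernels. Then $X^*$ is the only stationary solution. Indeed, for $k\ge j_0$ the terms with $x\le n-k$ contribute at most $Ca^{-1}X_0^*I_n(n-k)$ to \eqref{cut}. Here $I_n(n-k)$ has the law of $\sum_{j\ge k}b(j)Y_j$, which is small in probability for large $k$. For fixed $k$, the remaining terms tend to zero in probability as $n\to\infty$. Hence $Y=0$.
\end{remark}

Giraitis, Surgailis and \v{S}karnulis \cite{GSS} found non-zero homogeneous solutions with finite variance when $\lambda_1B=1$. These do not give non-uniqueness for $a>0$. If $X^*$ is finite and $B<\infty$, then $\|\pi_n\|_1\to0$ by \eqref{pi}, so \eqref{cut} forces every homogeneous solution with finite mean to vanish.

The closest analogue of our main result concerns trees. If the variables $X(k-j)$ in \eqref{AH} are replaced by \emph{independent} copies, one obtains an inhomogeneous smoothing transform. It can have many fixed points, formed by adding mixtures of stable laws to the minimal one. See Durrett and Liggett \cite{DL} for the homogeneous equation, Alsmeyer and Meiners \cite{AM} for the inhomogeneous one, and Buraczewski and Kolesko \cite{BK} for the critical case. We take from this theory the idea of feeding stable noise into a critical system. Its results do not apply to \eqref{AH}, where the $X(k-j)$ are dependent and different paths share their shocks.

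\section{Non-uniqueness of Stationary Solutions}\label{sect:non}

\begin{theorem}\label{thm:main}
Let $0<q<\alpha_0<1$, $1<\gamma<1/\alpha_0$ and $\epsilon>0$, and put $b_1=1/\|\xi_0\|_{\alpha_0}$. There is a kernel $b$ with
\[
b(1)=b_1,\qquad 0\le b(j)\le\epsilon j^{-\gamma}\quad(j\ge2),
\]
which has the following properties.
\begin{itemize}
\item[(a)] For every $a\ge0$ the Volterra series converges, and $\E[X^*(0)^q]<\infty$.
\item[(b)] There is a homogeneous solution $Y$ such that $(Y,\xi)$ is ergodic and $0<\E[Y(0)^q]<\infty$.
\end{itemize}
Consequently the processes $X^*+cY$, $c\ge0$, are ergodic stationary solutions of the same equation \eqref{AH}, with pairwise different marginal laws.
\end{theorem}

As $\alpha_0$ ranges over $(0,1)$, $b_1$ takes every value for which $\lambda_1b_1>1$ and $\E\log(b_1\xi_0)<0$. The second inequality is the condition for the ARCH(1) model to have a stationary solution \cite{Nelson}. By taking $\alpha_0$ small, the kernel can be made to decay faster than any prescribed power.

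\begin{example}
Let $e(k)$ be i.i.d.\ standard normal, $\xi(k)=e(k)^2$ and $\alpha_0=1/2$. Then $b_1=\pi/2$. Hence there are $b(j)\in[0,\epsilon j^{-3/2}]$ for which the model
\[
r(k)=\sigma(k)e(k),\qquad \sigma(k)^2=1+\frac\pi2\,r(k-1)^2+\sum_{j\ge2}b(j)r(k-j)^2
\]
has a continuum of ergodic stationary laws. Under all of them, the conditional law of $r(k)$ is the same function of the infinite past. This is a phase transition in the sense of Bramson and Kalikow \cite{BrK}.
\end{example}

The idea of the proof is as follows. We add to the ARCH(1) kernel successive groups of widely spaced lags. The weight of each group is tuned so that a moment of order close to some $\alpha<\alpha_0$ becomes critical. We then drive the truncated equations by $\alpha$-stable noise of vanishing size, normalised so that the solutions stay of order one. A limit of these solutions satisfies \eqref{AH}, except that weight escaping to infinite lags might leave a random intercept. The tuning ensures that each group of lags would reproduce a fixed fraction of this intercept. There are infinitely many groups, so the intercept must be zero.

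\section{Conditions for Uniqueness}\label{sect:uni}

Neither result in this section assumes any regularity of the kernel.

\begin{theorem}\label{thm:uni}
Suppose that \eqref{S1} holds. If $X$ is a stationary solution with $\E[X(0)^\theta]<\infty$ for some $\theta>0$, then $X=X^*$ a.s.
\end{theorem}

The order $\theta$ may be arbitrarily small, so $\E[\xi_0^\theta]\sum_jb(j)^\theta$ may be large or infinite, and the contraction argument of \cite{GKL,DRS} is unavailable. In particular, the equations studied in \cite{AD} have no further solutions with power tails. Letting $\alpha_0\uparrow1$ and then $\epsilon\downarrow0$ in Theorem~\ref{thm:main} makes $\lambda_1B$ as close to $1$ as we wish, which gives the exact threshold.

\begin{corollary}
Fix $a\ge0$, $c>0$ and the law of the shocks. The following are equivalent.
\begin{itemize}
\item[(a)] For every kernel with $\lambda_1B<c$, equation \eqref{AH} has at most one stationary solution with a finite moment of some positive order.
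\item[(b)] $c\le1$.
\end{itemize}
\end{corollary}

The last result shows that the additional solutions in Theorem~\ref{thm:main} must contain randomness which does not come from the past shocks.

\begin{theorem}\label{thm:causal}
If $\lambda_1B>1$, then every causal stationary solution equals $X^*$ a.s.
\end{theorem}

\section{Proofs}\label{sect:proofs}

Sections~\ref{ss:finite}--\ref{ss:solution} prove Theorem~\ref{thm:main}. We may assume that $q>\alpha_0/2$ and $\epsilon\le1$. Fix
\[
p\in(\alpha_0/2,q),\qquad \kappa=\min(2p,1)>\alpha_0 .
\]
All kernels in these sections have $b(1)=b_1$. Since $\xi_0$ is not constant, $\E(b_1\xi_0)^\theta$ is less than $1$ for $0<\theta<\alpha_0$ and greater than $1$ for $\alpha_0<\theta\le1$. In particular we can fix $u$ with
\[
\varrho:=b_1u>1,\qquad \PP(\xi_0\ge u)>0 .
\]

\subsection{Finitely supported kernels}\label{ss:finite}
For a finitely supported kernel $b$ and $\theta\in(0,\alpha_0]$, put
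\[
\psi_y(b,\theta)=\E\sum_v\pi_y(v)^\theta .
\]
Call $b$ \emph{$\theta$-subcritical} if $\psi_y(b,\theta)<1$ for some $y\ge1$. The first lemma is a finite-volume criterion of the kind used for pinning models, whose partition function is $Z$; see \cite{DGLT}.

\begin{lemma}\label{lm:sub}
A finitely supported kernel is $\theta$-subcritical if and only if $\E Z(y)^\theta\to0$. In that case $\E Z(y)^\theta$ and $\psi_y(b,\theta)$ decay exponentially.
\end{lemma}

\begin{proof}
Let $K=\max\supp b$. By \eqref{pi}, $\psi_y\le C\sum_{y-K\le x<y}\E Z(x)^\theta$. On the other hand, for $w\ge y$,
\[
\E Z(w)^\theta\le\sum_{y\le v<y+K}\E\pi_y(v)^\theta\,\E Z(w-v)^\theta ,
\]
which gives exponential decay if $\psi_y<1$.
\end{proof}

The next lemma controls the Volterra series at a critical kernel. For pinning models away from criticality, finiteness of $\sum_yZ(y)$ is due to Mourrat \cite{Mourrat}.

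\begin{lemma}\label{lm:bound}
Let $b$ be an increasing limit of $\theta$-subcritical kernels. Then $\PP(\sup_yZ(y)>t)\le t^{-\theta}$ for $t\ge1$, and
\[
\E\Big(\sum_yZ(y)^\kappa\Big)^{\theta'/\kappa}<\infty\qquad\text{for }0<\theta'<\theta .
\]
\end{lemma}

\begin{proof}
For the first claim we may assume that $b$ itself is $\theta$-subcritical. If $T$ is the first $y$ with $Z(y)>t$, then $\xi_T,\xi_{T+1},\dots$ is a fresh i.i.d.\ sequence on $\{T<\infty\}$. Restarting $k$ times and using supermultiplicativity,
\[
\PP(\sup Z>t)^k\le\PP(\sup Z>t^k)\le t^{-k\theta}\sum_y\E Z(y)^\theta .
\]
Take $k$-th roots and let $k\to\infty$.

For the second claim, choose $A$ so that $\zeta_y=(b_1\xi_y)^\kappa\wedge A$ has mean $1+\eta>1$. Put $U_y=Z(y)^\kappa$, $U^*=\sup_yU_y$, $\Sigma_L=\sum_{y=0}^LU_y$ and $s=\theta'/\kappa<1$. By \eqref{last}, $(\zeta_y-1)U_y\le U_{y+1}-U_y$. Summing gives
\[
\eta\Sigma_L\le U^*+\Big|\sum_{y=0}^L(\zeta_y-\E\zeta_y)U_y\Big| .
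\]
The sum on the right is a martingale whose conditional variances add up to at most $A^2U^*\Sigma_L$. By \eqref{B2} and the Cauchy--Schwarz inequality,
\[
\eta^s\,\E\Sigma_L^s\le\E(U^*)^s+C\big(\E(U^*)^s\,\E\Sigma_L^s\big)^{1/2}.
\]
Now $\E\Sigma_L^s$ is finite, and $\E(U^*)^s$ is finite by the first claim. So $\E\Sigma_L^s$ is bounded in $L$.
\end{proof}

For $n\ge2$ define the spacing and the group of lags
\[
R(n)=\lceil\log^2n\rceil,\qquad J(n)=\{(n+i)R(n):1\le i\le n\}.
\]

\begin{lemma}\label{lm:beta}
Let $1<\gamma'<1/\alpha_0$. There is $C$ such that the following holds for all large $n$. If $\theta\ge p$ and $b$ is a $\theta$-subcritical kernel equal to $\beta$ on $J(n)$, then $\beta\le Cn^{-\gamma'}$.
\end{lemma}

\begin{proof}
Put $\omega=1/\gamma'>\alpha_0$. There are $N\ge1$ and $v>1$ with $\PP(\prod_{i=1}^Nb_1\xi_i\ge v)\ge v^{-\omega}$. Otherwise, integrating the tail would give $(\E(b_1\xi_0\wedge A)^\omega)^N\le1+\omega N\log A$ for all $N$ and $A>1$, although the left side grows exponentially in $N$ when $A$ is large.

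Choose $k$ with $v^{k\omega}\le n<v^{(k+1)\omega}$. For large $n$ we have $kN\le R(n)$, so the $n$ events
\[
\Big\{\prod_{0\le i<kN}b_1\xi_{g+i}\ge v^k\Big\},\qquad g\in J(n),
\]
are independent. Each has probability at least $1/n$. Therefore, with probability at least $(1-e^{-1})\PP(\xi_0\ge u)$, we have $\sup Z\ge u\beta v^k\ge u\beta n^{\gamma'}/v$. The tail bound of Lemma~\ref{lm:bound} now bounds $\beta n^{\gamma'}$.
\end{proof}

\subsection{Gauges}\label{ss:gauge}
A \emph{$\theta$-gauge} is a non-decreasing map $\Theta:\cP\to[0,\infty)$ which satisfies $\Theta(tf)=t^\theta\Theta(f)$ for $t\ge0$ and is submodular:
\[
\Theta(f+g+h)+\Theta(f)\le\Theta(f+g)+\Theta(f+h),\qquad f,g,h\in\cP .
\]
A gauge is subadditive, and hence
\begin{equation}\label{holder}
|\Theta(f)-\Theta(g)|\le\sum_x|f(x)-g(x)|^\theta\,\Theta(\delta_x).
\end{equation}
By concavity, any convergent sum of $\theta$-th powers of non-negative linear forms in $f$ is a $\theta$-gauge. An example is $\Lambda_\theta(f)=\sum_xf(x)^\theta$.

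A gauge is \emph{invariant} if $\Theta(\tau_1f)=\Theta(f)$ for all $f$. For a finitely supported kernel $b$, it is \emph{$b$-excessive} if
\[
\E\,\Theta(f+\xi_0b)\le\Theta(f+\delta_0)\qquad\text{for all $f\in\cP$ supported in }[1,\infty).
\]
A $\theta$-gauge is \emph{$b$-admissible} if it is invariant, $\Theta(\delta_0)=1$, and it is either $b$-excessive or equal to $\Lambda_\theta$.

The following is a form of Lorentz's rearrangement inequality \cite{Lorentz}.

\begin{lemma}\label{lm:dec}
Let $\Phi$ be a gauge, or the minimum of a gauge and a positive constant. Let $\varphi_1,\dots,\varphi_n:[0,\infty)^L\to\cP$ be continuous and non-decreasing in each variable. Let $\zeta,\zeta_1,\dots,\zeta_n$ be independent copies of $(\xi_1,\dots,\xi_L)$. Then
\[
\E\,\Phi\Big(\sum_i\varphi_i(\zeta_i)\Big)\ge\E\,\Phi\Big(\sum_i\varphi_i(\zeta)\Big).
\]
\end{lemma}

\begin{proof}
A concave non-decreasing function of a gauge is submodular, so $\Phi$ is submodular in both cases. Hence, for non-decreasing $\varphi,\chi:[0,\infty)\to\cP$ and all $s,t\ge0$,
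\[
\Phi(\varphi(s)+\chi(s))+\Phi(\varphi(t)+\chi(t))\le\Phi(\varphi(s)+\chi(t))+\Phi(\varphi(t)+\chi(s)).
\]
Take $s,t$ i.i.d. This shows that the expectation does not decrease when one summand receives an independent copy of a variable which it shares with others. Do this for each summand and each coordinate in turn, conditioning on the remaining variables.
\end{proof}

The essential feature of the next lemma is that the constant
\[
c_0=\tfrac12\min_{p\le\theta\le\alpha_0}(1-\varrho^{-\theta})\,\E(b_1\xi_0)^\theta\in(0,\tfrac12)
\]
does not depend on the kernel.

\begin{lemma}\label{lm:persist}
Let $\theta_0\in(p,\alpha_0]$ and $L\ge1$. Let $b$ be finitely supported and not $\theta_0$-subcritical. For all $\theta\le\theta_0$ sufficiently close to $\theta_0$, every $b$-admissible $\theta$-gauge satisfies $\E\,\Theta(\pi_L)\ge c_0/2$.
\end{lemma}

\begin{proof}
For $\Lambda_\theta$ this follows from $\psi_L(b,\theta_0)\ge1$ and continuity in $\theta$. For excessive gauges it suffices to prove $\E\,\Theta(\pi_L)\ge c_0$ when $\theta=\theta_0$. Indeed, by \eqref{holder} and the Arzel\`a--Ascoli theorem, a sequence of counterexamples with $\theta\to\theta_0$ would have a pointwise convergent subsequence. By dominated convergence, its limit would be an excessive, admissible $\theta_0$-gauge with $\E\,\Theta(\pi_L)\le c_0/2$.

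So let $\theta=\theta_0$. As $\Theta$ is invariant and excessive, $\E\,\Theta(f^{[y]})$ is non-increasing in $y$. Call its limit $H(f)$, and put $h=H(\delta_0)$. Then $H\le\Theta$, and $H$ is non-decreasing, subadditive, $\theta$-homogeneous and invariant. Conditioning on $\xi_0,\dots,\xi_{y-1}$ gives $\E H(\pi_y)=h$. In particular $H(b)=h/\E\xi_0^\theta$, and
\begin{equation}\label{defect}
\E[\Theta(\pi_y)-H(\pi_y)]\to0\qquad\text{as }y\to\infty .
\end{equation}

Suppose that $h<c_0$. Let $K=\max\supp b$, and let $A_y$ be the event that $\xi_x\ge u$ for $y\le x<y+K$. On $A_y$, \eqref{last} gives
\[
b_1\xi_xZ(x)\le\varrho^{-(y+K-1-x)}Z(y+K)\quad(y\le x<y+K),\qquad \max_v\pi_y(v)\le Z(y+K).
\]
Since $\pi_{y+K}\le\sum_{y\le x<y+K}Z(x)\xi_x\tau_xb$, it follows that on $A_y$
\[
H(\pi_{y+K})\le\frac{h\,Z(y+K)^\theta}{(1-\varrho^{-\theta})\E(b_1\xi_0)^\theta}\le\tfrac12Z(y+K)^\theta .
\]
But $\Theta(\pi_{y+K})\ge Z(y+K)^\theta$ by monotonicity. As $A_y$ is independent of $\pi_y$,
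\[
\E[\Theta(\pi_{y+K})-H(\pi_{y+K})]\ge\frac{\PP(\xi_0\ge u)^K}{2K}\,\psi_y(b,\theta).
\]
This contradicts \eqref{defect}, because $\psi_y(b,\theta)\ge1$ for all $y$. Hence $\E\,\Theta(\pi_L)\ge h\ge c_0$.
\end{proof}

\subsection{The kernel}\label{ss:kernel}

\begin{proposition}\label{prop:kernel}
There exist $\alpha\in(q,\alpha_0)$ and, for $m\ge1$, integers $n_m,L_m$ and weights $\beta_m>0$ with the following properties. Write
\[
R_m=R(n_m),\quad J_m=J(n_m),\quad b^{(0)}=b_1\delta_1,\quad b^{(m)}=b^{(m-1)}+\beta_m\one_{J_m},
\]
and let $Z_m$ denote $Z$ for the kernel $b^{(m)}$.
\begin{itemize}
\item[(i)] The kernel $b^{(m)}$ is $\alpha$-subcritical, and $\beta_m\le\epsilon(\max J_m)^{-\gamma}$.
\item[(ii)] We have $R_m\ge L_m$ and $R_m\ge4\max\supp b^{(m-1)}$. For $1\le x\le R_m/4$,
\[
\sum_{g\in\supp b^{(m)}}\ \sum_{g'\in J_m}\E Z_m(g+x,g')^p\le2^{-m}.
\]
\item[(iii)] Every $b^{(m)}$-admissible $\alpha$-gauge satisfies $\PP(\Theta(h_m)\ge c_0/8)\ge1/2$, where
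\[
h_m(y)=\beta_m\sum_{g\in J_m}Z_{m-1}(g,y)\,\xi_y\,\one\{y<g+L_m\}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
We also construct nested intervals $[\alpha_m',\alpha_m]$ such that $b^{(m)}$ is $\theta$-subcritical for every $\theta\in(0,\alpha_m)$. This holds for $m=0$, with any $\alpha_0'\in(q,\alpha_0)$.

Suppose that stage $m-1$ is complete, and pick $\alpha_m\in(\alpha'_{m-1},\alpha_{m-1})$. By Lemma~\ref{lm:sub}, applied with the exponents $p$ and $\alpha_m$, we can choose $L=L_m$ so that
\begin{equation}\label{chooseL}
\psi_L(b^{(m-1)},\theta)\le c_0/4\qquad\text{for all }\theta\in[p,\alpha_m].
\end{equation}
Let $n$ be large, $R=R(n)$ and $J=J(n)$. Each $\psi_y(b^{(m-1)}+t\one_J,\alpha_m)$ is continuous and non-decreasing in $t$. Hence the $t\ge0$ for which this kernel is $\alpha_m$-subcritical form an interval $[0,\beta)$ with $\beta=\beta(n)>0$. By Lemma~\ref{lm:beta}, $\beta=O(n^{-\gamma'})$ for every $\gamma'<1/\alpha_0$. Thus $\beta\le\epsilon(2nR)^{-\gamma}$ for large $n$, and
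\begin{equation}\label{nbeta}
n\beta^\kappa\to0\qquad\text{as }n\to\infty .
\end{equation}
Put $b^{(m)}=b^{(m-1)}+\beta\one_J$. This kernel is \emph{not} $\alpha_m$-subcritical, but it is an increasing limit of $\alpha_m$-subcritical kernels. By Lemma~\ref{lm:bound} and dominated convergence, $\E Z_m(y)^\theta\to0$ for $\theta<\alpha_m$. So it is $\theta$-subcritical for these $\theta$.

We check that (ii) holds for large $n$. Only the last inequality needs proof. Let $w=g'-g-x\ge0$. The remainder of $w$ modulo $R$ is at least $R/2$, and $w<2\min J$. A path of length $w$ therefore has at most one step in $J$, and its other steps have total length at least $R/2$. By Lemma~\ref{lm:sub}, $z(v):=\E Z_{m-1}(0,v)^p\le Ce^{-cv}$ with $c>0$. Therefore
\[
\E Z_m(0,w)^p\le z(w)+\beta^p\,\E\xi_0^p\sum_{g''\in J}(z*z)(w-g'')\le Cne^{-cR/4}.
\]
There are at most $2n^2$ pairs $(g,g')$, and $n^3e^{-cR(n)/4}\to0$. This proves (ii).

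For (iii), put $\phi_g(y)=Z_{m-1}(g,y)\xi_y\one\{y<g+L\}$, so that $h_m=\beta\sum_{g\in J}\phi_g$. The $\phi_g$, $g\in J$, depend on disjoint blocks of shocks. Let $\Theta$ be a $b^{(m)}$-admissible $\theta$-gauge with $\theta\in[p,\alpha_m]$. Removing the term $g$ changes $\Theta(h_m)$ by at most $\beta^\theta\Lambda_\theta(\phi_g)$. Revealing the blocks one at a time and using \eqref{B1} with $s=\kappa/\theta\in[\kappa/\alpha_0,2]$, we get
\[
\E|\Theta(h_m)-\E\,\Theta(h_m)|^s\le Cn\beta^\kappa ,
\]
where $C$ does not depend on $n$, $\theta$ or $\Theta$. By \eqref{nbeta}, we can now fix $n=n_m$, and $\beta_m=\beta(n_m)$, so that the preceding requirements hold and all these gauges satisfy
\begin{equation}\label{conc}
\PP\big(\Theta(h_m)\ge\E\,\Theta(h_m)-c_0/8\big)\ge1/2 .
\end{equation}

Next apply Lemma~\ref{lm:persist} to $b^{(m)}$, with $\theta_0=\alpha_m$. Choose $\alpha'_m\in(\alpha'_{m-1},\alpha_m)$ so that its conclusion holds for $\theta\in[\alpha_m',\alpha_m]$. By \eqref{pi}, the function $\pi_L$ for $b^{(m)}$ equals that for $b^{(m-1)}$ plus $\beta\sum_{g\in J}\tau_g\phi_0$. Lemma~\ref{lm:dec}, subadditivity and \eqref{chooseL} therefore give
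\[
\E\,\Theta(h_m)\ge\E\,\Theta\Big(\beta\sum_{g\in J}\tau_g\phi_0\Big)\ge\frac{c_0}2-\frac{c_0}4=\frac{c_0}4 .
\]
With \eqref{conc}, this proves (iii) for every exponent in $[\alpha'_m,\alpha_m]$. Finally let $\alpha=\lim\alpha_m$. Then $\alpha'_m\le\alpha<\alpha_m$ for all $m$, so (i) and (iii) hold.
\end{proof}

\subsection{The solution}\label{ss:solution}
From now on $b=\lim_mb^{(m)}$, and $Z$ refers to this kernel. It obeys the bounds in Theorem~\ref{thm:main}. For non-negative $f$ put
\[
D(f)=\E\Big(\sum_y(fZ)(y)^\kappa\Big)^{q/\kappa}.
\]
This functional is subadditive and invariant under shifts. Lemma~\ref{lm:bound} gives $D(\delta_0)<\infty$, and then \eqref{first} gives $D(b)<\infty$. The function $(b-b^{(m)})Z$ is at most $bZ$ and vanishes below $\min J_{m+1}$. By dominated convergence,
\begin{equation}\label{Dsmall}
D\big(f*(b-b^{(m)})\big)\le\sum_xf(x)^q\,D(b-b^{(m)})\to0\qquad\text{for each }f\in\cP .
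\end{equation}

Put $r=p/\alpha<1$. For $M\ge1$ define a constant $u_M$ and a random $\alpha$-gauge $F_M$ by
\[
u_M=\Big\|\sum_yZ_M(0,y)^\alpha\Big\|_r,\qquad F_M(f)=\frac1{u_M}\sum_y(fZ_M)(y)^\alpha .
\]
Both are finite because $b^{(M)}$ is $\alpha$-subcritical. By definition and by \eqref{first},
\begin{equation}\label{norm}
\E F_M(\delta_x)^r=1,\qquad \E F_M(\tau_xb^{(M)})^r\le1/\E\xi_0^p .
\end{equation}

\begin{lemma}\label{lm:infl}
There is $C$ such that, for all $M$ and all $f\in\cP$,
\[
\E\big|F_M(f)^r-\E F_M(f)^r\big|^{q/p}\le C\,D(f).
\]
\end{lemma}

\begin{proof}
Setting $\xi_y=0$ removes the paths which leave $y$. This decreases $F_M(f)^r$ by at most $(fZ)(y)^p\,\xi_y^p\,F_M(\tau_yb^{(M)})^r$. The three factors depend respectively on the shocks before, at and after $y$. Reveal the shocks from left to right. By \eqref{norm} and \eqref{last}, the martingale differences of $F_M(f)^r$ satisfy
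\[
|\Delta_y|\le(fZ)(y)^p\Big(1+\frac{\xi_y^p}{\E\xi_0^p}\Big)\le C\big((fZ)(y)^p+(fZ)(y+1)^p\big).
\]
Now apply \eqref{B1} with $s=q/p$, and use $\|fZ\|_{2p}\le\|fZ\|_\kappa$.
\end{proof}

The next lemma says that the driving noise vanishes in the limit and that no weight escapes to infinite lags.

\begin{lemma}\label{lm:key}
We have $u_M\to\infty$ as $M\to\infty$, and
\[
\varepsilon_m:=\sup_{M>m}\E F_M(b^{(M)}-b^{(m)})^r\to0\qquad\text{as }m\to\infty .
\]
\end{lemma}

\begin{proof}
By \eqref{first} and \eqref{last}, $\delta_0Z_M\ge b_1\xi_0\sum_{m\le M}\tau_1h_m$. Apply the reverse Minkowski inequality in $\ell^\alpha$ and then in $L^p$. Proposition~\ref{prop:kernel}(iii) for $\Lambda_\alpha$ gives
\[
u_M^{1/\alpha}\ge b_1\|\xi_0\|_p\,M\,2^{-1/p}(c_0/8)^{1/\alpha}\to\infty .
\]

Suppose that $\varepsilon_m\not\to0$. Then there are $M_i>m_i\to\infty$ such that, with $d_i=b^{(M_i)}-b^{(m_i)}$, the numbers $\E F_{M_i}(d_i)^r$ are bounded away from zero. Consider the random gauges $\Theta_i(f)=F_{M_i}(f*d_i)$.

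\emph{Step 1: a deterministic limit.} The maps $f\mapsto\E\,\Theta_i(f)^r$ are invariant under shifts. By \eqref{holder} and \eqref{norm}, they are equicontinuous on the functions supported in any given finite set. Pass to a subsequence along which they converge pointwise, and call the limit $\Theta(f)^r$. By Lemma~\ref{lm:infl} and \eqref{Dsmall},
\begin{equation}\label{limit}
\Theta_i(f)\to\Theta(f)\quad\text{in probability, for each }f\in\cP .
\end{equation}
Thus $\Theta$ is a deterministic invariant $\alpha$-gauge with $\Theta(\delta_0)>0$. By \eqref{holder}, the convergence is locally uniform in $f$. So \eqref{limit} also holds for random $f$ supported in a fixed finite set.

\emph{Step 2: $\Theta$ is $b^{(k)}$-excessive for every $k$.} Define $F_i^\circ$ in the same way as $F_{M_i}$, with the same constant $u_{M_i}$, but with $\xi_g$ replaced by $0$ for all $g\in\supp d_i$. Let $h\in\cP$ be supported in $[1,\infty)$. Every path which has been removed visits some $g'\in\supp d_i$, so
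\[
0\le\Theta_i(h)-F_i^\circ(h*d_i)\le\sum_{g'\in\supp d_i}((h*d_i)Z)(g')^\alpha\,F_{M_i}(\delta_{g'}).
\]
The two factors in each term are independent. Also $d_i\le1$, and $Z(g+x,g')=Z_m(g+x,g')$ for $g'\in J_m$ and $g,x\ge1$. By \eqref{norm} and Proposition~\ref{prop:kernel}(ii), the $r$-th moment of the right side is at most $2^{-m_i}\sum_xh(x)^p$ for large $i$. Hence
\begin{equation}\label{limit0}
F_i^\circ(h*d_i)\to\Theta(h)\quad\text{in probability.}
\end{equation}

Now let $f\in\cP$ be supported in $[1,\infty)$, and let $M_i\ge k$. By \eqref{first},
\[
\Theta_i(f+\delta_0)\ge F_i^\circ\Big(\sum_gd_i(g)\,\tau_g\big(f+\xi_gb^{(k)}\big)\Big).
\]
The gauge $F_i^\circ$ is independent of the $\xi_g$ which appear in its argument. Let $\zeta$ be a copy of $\xi_0$ independent of all the shocks. Lemma~\ref{lm:dec}, applied conditionally on $F_i^\circ$, gives for every $A>0$
\[
\E[\Theta_i(f+\delta_0)\wedge A]\ge\E\big[F_i^\circ\big((f+\zeta b^{(k)})*d_i\big)\wedge A\big].
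\]
Let $i\to\infty$, using \eqref{limit} and \eqref{limit0}, and then let $A\to\infty$. We obtain $\Theta(f+\delta_0)\ge\E\,\Theta(f+\zeta b^{(k)})$, as required.

\emph{Step 3: a contradiction.} Fix $k$ and let $m_i\ge k$. Consider the paths from $0$ which begin with a step $g\in J_m$ for some $m\le k$, and which first use a step from $\supp d_i$ at a site in $[g,g+L_m)$. Keeping only these paths gives
\[
\delta_0Z_{M_i}\ge\xi_0\sum_{m\le k}(h_m*d_i)Z_{M_i}.
\]
By \eqref{norm} and the reverse Minkowski inequality,
\[
1=\|F_{M_i}(\delta_0)^{1/\alpha}\|_p\ge\|\xi_0\|_p\sum_{m\le k}\|\Theta_i(h_m)^{1/\alpha}\|_p .
\]
By Step 2, $\Theta/\Theta(\delta_0)$ is $b^{(m)}$-admissible for every $m$. Step 1, Fatou's lemma and Proposition~\ref{prop:kernel}(iii) therefore give
\[
1\ge\|\xi_0\|_p\,k\,2^{-1/p}\big(c_0\Theta(\delta_0)/8\big)^{1/\alpha}.
\]
This is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
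By \eqref{last}, $X_0^*\le ab_1^{-1}\sum_yZ(y)$. Since $\kappa\le1$ and $D(\delta_0)<\infty$, this proves (a).

Let $S_y$, $y\in\Z$, be i.i.d.\ positive stable variables with $\E e^{-tS_0}=e^{-t^\alpha}$, independent of $\xi$. Their moments of order less than $\alpha$ are finite. Put
\[
Y^M_x=u_M^{-1/\alpha}\sum_yZ_M(x,y)S_y .
\]
Given $\xi$, the variable $\sum_xf(x)Y^M_x$ has the law of $F_M(f)^{1/\alpha}S_0$. So $\E(Y_0^M)^p=\E S_0^p$ by \eqref{norm}, and $\sup_M\E(Y_0^M)^q<\infty$ by Lemma~\ref{lm:infl} with $f=\delta_0$.

The pair $(Y^M,\xi)$ is stationary, and $\xi_x$ is independent of $\{Y_y^M,\xi_y:y>x\}$. The laws of these pairs are tight in the product topology. Let $(Y,\xi)$ be a subsequential weak limit. It has the same stationarity and independence properties, and $\E Y_0^q<\infty$. By uniform integrability, $\E Y_0^p=\E S_0^p>0$.

For $M>m$, \eqref{first} gives
\[
Y_0^M-\xi_0\sum_jb^{(m)}(j)Y_j^M=u_M^{-1/\alpha}S_0+\xi_0\sum_j(b^{(M)}-b^{(m)})(j)\,Y_j^M .
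\]
The $p$-th moment of the right side is at most $(u_M^{-r}+\varepsilon_m\E\xi_0^p)\E S_0^p$. The left side is a continuous function of finitely many coordinates. Letting $M\to\infty$,
\[
\E\Big|Y_0-\xi_0\sum_jb^{(m)}(j)Y_j\Big|^p\le C\varepsilon_m .
\]
By Lemma~\ref{lm:key}, $Y_0=\xi_0\sum_jb(j)Y_j$ a.s. The sum is a.s.\ finite, since it is independent of $\xi_0$ and $\PP(\xi_0>0)>0$. Thus $Y$ is a non-zero homogeneous solution.

Up to null sets, the invariant $\sigma$-field of $(Y,\xi)$ lies in $\bigcap_n\sigma(Y_y,\xi_y:y\ge n)$. Conditioning on it therefore preserves the law of $\xi$ and the independence property. Almost every ergodic component is thus a homogeneous solution with a finite $q$-th moment, and some of them are non-zero. This proves (b). The final assertion follows from \eqref{decomp}, since $\E(X_0^*+cY_0)^q$ is finite and strictly increasing in $c$.
\end{proof}

\subsection{Uniqueness}\label{ss:unique}
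The parameters fixed above play no further role. In Lemma~\ref{lm:weak} and in the proof of Theorem~\ref{thm:uni} we assume that $\lambda_1=1$. This is no loss, because replacing $(\xi,b)$ by $(\xi/\lambda_1,\lambda_1b)$ does not change the homogeneous equation.

Let $\jj=(j_1,\dots,j_N)$, $N\ge0$, be a tuple of positive integers. Put its entries in uniformly random order, and let $0=s_0<s_1<\dots<s_N$ be the partial sums. We write $\mathsf P$ and $\mathsf E$ for probability and expectation over this order, and define
\[
W(\jj)=\mathsf E\prod_{i=0}^N\xi_{s_i},\qquad c_\ell(\jj)=\mathsf P(s_{2\ell}=2s_\ell)\quad(1\le\ell\le N/2).
\]
Set $c_\ell(\jj)=0$ for $\ell>N/2$. Given $c>0$ and $C_0\ge1$, call $\jj$ \emph{good} if $c_\ell(\jj)\le C_0e^{-c\ell}$ for all $\ell\ge1$. Note that $\E W(\jj)=1$. The next lemma shows that the orderings of a good tuple visit enough different sites to average out the shocks.

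\begin{lemma}\label{lm:weak}
For all $c>0$ and $C_0\ge1$ there is $t\in(1,2]$ such that $\|W(\jj)\|_t$ is bounded over all good $\jj$.
\end{lemma}

\begin{proof}
Let $t\in(1,2]$ and $\eta_t=\E\xi_0^t-1$. Since $\E W^t\le(\E\xi_0^t)^{N+1}$, only large $N$ need be considered. For $x,y\ge0$,
\[
\E(x+y\xi_0)^t\le(x+y)^t+\eta_ty^t .
\]
Indeed, equality holds at $x=0$, and by Jensen's inequality the $x$-derivative of the left side is at most that of the right. Now $W^\circ=\mathsf E\prod_{0<i<N}\xi_{s_i}$ is a multilinear polynomial with non-negative coefficients. Applying the inequality to one variable at a time gives
\[
\E(W^\circ)^t\le\sum_{F\subset\Z}\eta_t^{|F|}\,\mathsf P(F\subset\{s_1,\dots,s_{N-1}\})^t .
\]
For positive integers $\ell_0+\dots+\ell_k=N$, cut the random ordering into consecutive blocks of these lengths. Let $\nu=\nu_{\ell_0,\dots,\ell_k}$ be the joint probability mass function of the block sums. By Minkowski's inequality,
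\begin{equation}\label{chaos}
\|W\|_t\le\|\xi_0\|_t^2\sum_{k\ge0}\eta_t^{k/t}\sum_{\ell_0+\dots+\ell_k=N}\|\nu_{\ell_0,\dots,\ell_k}\|_t .
\end{equation}
The norm is symmetric in the $\ell_i$. At the cost of a factor $k+1$ we may assume that $\ell_0$ is the largest. We bound $\|\nu\|_t$ in two ways, using that the $\ell^t$ norm of a law does not decrease on passing to a function of the random vector.

\emph{First bound.} Let $A,A'$ be independent uniform $L$-subsets of $\{1,\dots,N\}$, with $L\le N/2$. Given $|A\setminus A'|=i\ge1$, the sums of $\jj$ over $A$ and over $A'$ agree with probability $c_i(\jj)$. The variable $|A\setminus A'|$ is hypergeometric with mean at least $L/2$. Convex functions of it have expectation at most that for the corresponding binomial variable \cite[Theorem~4]{Hoeffding}. Hence
\[
\sum_x\mathsf P(s_L=x)^2\le C_0\,\mathsf Ee^{-c|A\setminus A'|}\le C_0\Big(\frac{1+e^{-c}}2\Big)^L .
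\]
The left side is unchanged if $L$ is replaced by $N-L$.

Put $T=\ell_1+\dots+\ell_k$. Some family of blocks has total length $L$ with $\min(L,N-L)\ge T/3$. If $\ell_0\ge N/3$, take $L=T$; otherwise some partial sum of the $\ell_i$ lies in $[N/3,2N/3]$. Since $\sum\nu^t\le(\sum\nu^2)^{t-1}$ by Jensen's inequality, we obtain
\begin{equation}\label{firstbound}
\|\nu\|_t\le C_0e^{-a_tT},
\end{equation}
where $a_t>0$ depends only on $c$ and $t$. Choose $\ell^*$ so that $\sum_{\ell>\ell^*}e^{-a_t\ell/2}\le1$.

\emph{Second bound.} Let $\mu$ be the empirical distribution of $\jj$. Write $\mu=\mu'+\mu''$, where $\mu'$ consists of the $K$ largest atoms. The support of $(\mu')^{*\ell}$ has at most $(\ell+1)^K$ points. Comparing sampling with and without replacement, for fixed $\ell$ we get
\[
(\ell+1)^{-K}\|\mu'\|_1^{2\ell}\le\|\mu^{*\ell}\|_2^2\le C_0e^{-c\ell}+O(\ell^2/N).
\]
Letting $N\to\infty$ and then $\ell\to\infty$ shows that, for each $K$, $\|\mu'\|_1\le e^{-c/2}+o(1)$ uniformly over good $\jj$. Moreover $\|\mu''\|_t\le K^{-(t-1)/t}$, and Young's inequality gives $\|\mu^{*\ell}\|_t\le\|\mu'\|_1^\ell+\ell\|\mu''\|_t$. Taking $K$ large, we conclude that for all good $\jj$ with $N$ large enough,
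\begin{equation}\label{mu}
\|\mu^{*\ell}\|_t\le e^{-c\ell/4},\qquad1\le\ell\le\ell^* .
\end{equation}

Let $\delta=1-e^{-c/8}$. Call a block \emph{short} if its index $i$ is at least $1$ and $\ell_i\le\ell^*$, and let $T'$ be the total length of the short blocks. If $N\ge2\ell^*/\delta$, some family of short blocks has total length $L\in[\delta T'/2,\delta N]$. The law of $L$ draws without replacement is at most $(1-\delta)^{-L}=e^{cL/8}$ times the law of $L$ independent draws. So \eqref{mu} yields
\begin{equation}\label{secondbound}
\|\nu\|_t\le e^{cL/8}e^{-cL/4}\le e^{-c\delta T'/16}.
\end{equation}

\emph{Conclusion.} The geometric mean of \eqref{firstbound} and \eqref{secondbound} gives $\|\nu\|_t\le C_0^{1/2}\prod_{i=1}^k\omega(\ell_i)$, where $\omega(\ell)=e^{-c\delta\ell/32}$ for $\ell\le\ell^*$ and $\omega(\ell)=e^{-a_t\ell/2}$ otherwise. We have
\[
\sum_{\ell\ge1}\omega(\ell)\le\Omega:=1+\frac{32}{c\delta},
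\]
and $\Omega$ does not depend on $t$. Since $\eta_t\to0$ as $t\downarrow1$, we may take $t$ with $\eta_t^{1/t}\Omega\le1/2$. For large $N$, the right side of \eqref{chaos} is then at most $C\sum_k(k+1)2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
By \eqref{decomp}, we must show that a homogeneous solution $Y$ with $\E Y_0^\theta<\infty$ vanishes. We may assume that $\theta<1$ and $0<B<1$. Let $\cF_n=\sigma(Y_v,\xi_v:v\ge n)$, which is independent of $\{\xi_x:x<n\}$. With $I_n$ as in \eqref{cut}, define
\[
w_n(\jj)=I_n(j_1+\dots+j_N)\prod_{i=1}^Nb(j_i),\qquad V_n(x)=\sum_{N\ge0}\sum_sb^{*N}(s)I_n(x+s).
\]
These are $\cF_n$-measurable, and $w_n(\jj)$ is unchanged by permuting $\jj$. So \eqref{cut} gives
\begin{equation}\label{sym}
Y_0=\sum_{\jj}w_n(\jj)W(\jj),\qquad \E[Y_0\,|\,\cF_n]=\sum_{\jj}w_n(\jj)=V_n(0).
\end{equation}
These sums have finitely many non-zero terms. Since $\E I_n(x)^\theta\le\E Y_0^\theta/\E\xi_0^\theta$, the quantity $\Sigma_k=\sum_{n=1}^k\E V_n(0)^\theta$ is finite. We show that $\Sigma_k=O(k)$.

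\emph{Step 1: tuples which are not good have small weight.} By the symmetry of $w_n$,
\[
G_{n,\ell}:=\sum_{\jj}w_n(\jj)c_\ell(\jj)=\sum_sb^{*\ell}(s)^2V_n(2s).
\]
For $\eta>0$ let $\cS_n(x)=\{s:b^{*\ell}(s)V_n(x+s)>\eta V_n(x)\}$. Because $\sum_sb^{*\ell}(s)V_n(x+s)\le V_n(x)$, this set has at most $1/\eta$ elements. Separating the terms with $s\in\cS_n(s)$,
\[
G_{n,\ell}\le\eta V_n(0)+B^\ell\sum_{s\ge1}V_n(s)\one\{s\in\cS_n(s)\}.
\]
The term with index $s$ vanishes if $s\ge n$. By stationarity, it otherwise has the law of $V_{n-s}(0)\one\{s\in\cS_{n-s}(0)\}$. Take $\theta$-th moments and sum over $n\le k$, summing first over $s$ with $n-s$ fixed. With $\eta=B^{\ell\theta/2}$ this gives
\[
\sum_{n=1}^k\E G_{n,\ell}^\theta\le\big(\eta^\theta+B^{\ell\theta}/\eta\big)\Sigma_k\le2B^{\ell\theta^2/2}\,\Sigma_k .
\]
Define $c$ by $e^{-c}=B^{\theta/4}$. Write $V_n(0)=V_n'+V_n''$, where $V_n'$ is the sum of $w_n(\jj)$ over good $\jj$. Then $V_n''\le C_0^{-1}\sum_\ell e^{c\ell}G_{n,\ell}$. For a sufficiently large $C_0$, which does not depend on $k$,
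\begin{equation}\label{bad}
\sum_{n=1}^k\E(V_n'')^\theta\le2C_0^{-\theta}\sum_{\ell\ge1}B^{\ell\theta^2/4}\,\Sigma_k\le\tfrac12\Sigma_k .
\end{equation}

\emph{Step 2: the good tuples.} Let $U\le Y_0$ be the contribution of the good tuples to the first sum in \eqref{sym}. Given $\cF_n$, it has mean $V_n'$. By Lemma~\ref{lm:weak} and Minkowski's inequality, its conditional $L^t$ norm is at most $CV_n'$. H\"older's inequality then gives $(V_n')^\theta\le C\,\E[U^\theta\,|\,\cF_n]$, so $\E(V_n')^\theta\le C\,\E Y_0^\theta$. Together with \eqref{bad}, this proves $\Sigma_k\le Ck$.

\emph{Step 3: conditioning on the remote past.} Along a subsequence, $\E V_n(0)^\theta\le C$. Fix $A>0$, and let $\chi$ be a weak limit point in $L^2$ of $\one\{V_n(0)\le A\}$ along this subsequence. Then $\chi$ is measurable with respect to $\cF_\infty=\bigcap_n\cF_n$, takes values in $[0,1]$, and has mean at least $1-CA^{-\theta}$. By \eqref{sym}, $\E[(Y_0\wedge y)\chi]\le A$ for every $y>0$, and hence $\E[Y_0\chi]\le A$. As $A$ is arbitrary, $m_x:=\E[Y_x\,|\,\cF_\infty]$ is a.s.\ finite.

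The sequence $m$ is stationary and satisfies $m_x=\sum_jb(j)m_{x+j}$. We finish with the classical exchangeability argument for the Choquet--Deny equation \cite{CD}. Fix a realisation with $m_0>0$. The numbers $b(j_1)\cdots b(j_k)\,m_{j_1+\dots+j_k}/m_0$ are the finite-dimensional distributions of an infinite exchangeable sequence. By de Finetti's theorem and Jensen's inequality,
\[
m_{kj}/m_0\ge(m_j/m_0)^k\qquad\text{whenever }b(j)>0 .
\]
A stationary sequence cannot tend to infinity with positive probability, so a.s.\ $m_j\le m_0$ for all such $j$. But then $m_0\le Bm_0<m_0$. Hence $m_0=0$ a.s., and $Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:causal}]
By \eqref{decomp}, it suffices to show that a causal homogeneous solution $Y_x=G(\xi_x,\xi_{x+1},\dots)$ vanishes. Choose $K$ and $A$ so that $\bar\lambda B_K>1$, where $\bar\lambda=\E[\xi_0\wedge A]$ and $B_K=\sum_{j\le K}b(j)$. Choose non-negative functions $y_n$ of $\xi_0,\dots,\xi_{n-1}$ with $y_n\to Y_0$ in probability.

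By \eqref{cut}, for each $j\ge1$,
\[
\sum_v\pi_n(v)Y_{v+j}=G(\xi_0,\dots,\xi_{n-1},\xi_{n+j},\xi_{n+j+1},\dots)\quad\text{a.s.}
\]
The joint law of this variable and $y_n$ is that of $(Y_0,y_n)$. It therefore tends to $Y_0$ in probability as $n\to\infty$. For $v\ge n$ put $w_v=\pi_n(v)\sum_{j\le K}b(j)Y_{v+j}$. Then
\[
\sum_vw_v\to B_KY_0\quad\text{in probability},\qquad \sum_v\xi_vw_v\le Y_0 .
\]
Let $w_v'=w_v\one\{\sum_{v'\ge v}w_{v'}\le2B_Ky_n\}$. Then $\sum_vw_v'\le2B_Ky_n$, and $\xi_v$ is independent of $(w_v',y_n)$. For any continuous $\chi\ge0$ with compact support in $(0,\infty)$,
\[
\E\Big[\chi(y_n)\sum_v(\xi_v\wedge A)w_v'\Big]=\bar\lambda\,\E\Big[\chi(y_n)\sum_vw_v'\Big].
\]
Both integrands are uniformly bounded. Letting $n\to\infty$ gives
\[
\E[\chi(Y_0)Y_0]\ge\bar\lambda B_K\,\E[\chi(Y_0)Y_0].
\]
So $\E[\chi(Y_0)Y_0]=0$ for every such $\chi$, and $Y_0=0$ a.s.
\end{proof}

\end{document}
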